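\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remn}[lem]{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A loop theorem for gropes and satellites of fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a knot that bounds symmetric gropes of every height in the 4--ball must be topologically slice. This paper gives a positive answer for a class of satellites of fibered knots, formed with the patterns and the large companions that are commonly used to show that the grope filtration is non-trivial. For these knots a grope of one computable height already implies sliceness, and sliceness is decidable. The main point is that tall gropes make a covering of the fiber surface look planar on large finite sets. A limit of such coverings is planar, and so comes from a compression of the fiber that is preserved by the monodromy.
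\end{abstract}

\maketitle

\section{Introduction}

Gropes and Whitney towers approximate embedded 2--disks in a 4--manifold, and the basic question about them is whether arbitrarily good approximations guarantee a disk. For a knot in $S^3=\partial B^4$ the quality of an approximation is measured by its \emph{height}. Schneiderman showed that a grope of height $h$ can be traded for a Whitney tower of height $h$ \cite[Corollary 2]{S}. Cochran, Orr and Teichner showed that a knot bounding either object with height $n+2$ is $n$--\emph{solvable} \cite[Theorems 8.11 and 8.12]{COT}. No fixed height implies sliceness \cite{CT}, and it is open whether all heights together do. Disk embedding fails for free fundamental groups \cite{O}, so there is no general procedure that converts capped gropes into disks.

This paper does not settle the question for all knots. It settles it for the following satellites, whose construction goes back to \cite{COT,CT}.

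A \emph{fibered pattern} $(R,\eta)$ consists of a fibered knot $R$ of genus $g\geq 1$ and an unlink $\eta=\eta_1\cup\dots\cup\eta_m$ in its complement, with each $\eta_i$ having linking number zero with $R$. Given knots $J=(J_1,\dots,J_m)$, the satellite $R(\eta;J)$ is formed by replacing a tubular neighborhood of each $\eta_i$ by the exterior of $J_i$, with meridians and longitudes exchanged.

Write $\rho_0(J_i)$ for the average of the Levine--Tristram signature function of $J_i$ over the unit circle, and $c(R)$ for the crossing number of $R$. We call $J$ \emph{large} for $R$ if $\rho_0(J_i)>10^8c(R)$ for every $i$. For example, one can take connected sums of many trefoils of the appropriate handedness.

The 0--surgery $M_R$ is the mapping torus of a homeomorphism of the closed fiber, called the \emph{closed monodromy}. If this homeomorphism extends over a handlebody, then $M_R$ bounds the mapping torus of the extension. The basic form of our result is as follows.

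\begin{thm}\label{main}
Let $(R,\eta)$ be a fibered pattern satisfying at least one of these conditions:
\begin{itemize}
\item[(a)] The $\eta_i$ generate a submodule of dimension at least $g$ in the rational Alexander module of $R$.
\item[(b)] Some $\eta_i$ is non-trivial in $\pi_1M_R$. The Alexander polynomial $\Delta_R$ has at most two irreducible factors, counted with multiplicity, and is not a polynomial in $t^q$ for any $q\geq2$.
\end{itemize}
If $J$ is large for $R$, then the following are equivalent for $K=R(\eta;J)$:
\begin{itemize}
\item[(i)] $K$ is topologically slice.
\item[(ii)] $K$ bounds gropes of every height in $B^4$.
\item[(iii)] $K$ bounds Whitney towers of every height in $B^4$.
\item[(iv)] $K$ is $n$--solvable for every $n$.
\item[(v)] The closed monodromy of $R$ extends over a handlebody so that every $\eta_i$ is null-homotopic in the mapping torus of the extension.
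\end{itemize}
\end{thm}

The gropes in (ii) need not be related to one another, and $R$ is not assumed to be slice. The condition on $\Delta_R$ in (b) holds for the fibered ribbon knot of \cite[Section 6]{COT}, whose polynomial is $(t^2-3t+1)^2$. It also holds for the square knot, whose closed monodromy extends over infinitely many handlebodies \cite{MZ}.

\subsection*{Compressions of the fiber}
Theorem~\ref{main} follows from a statement about arbitrary fibered patterns, Theorem~\ref{loop} in Section~\ref{sec:proof}. It says that if a large satellite is highly solvable, then $\eta$ is killed by a monodromy-invariant compression of the fiber, and the closed surfaces left by the compression satisfy a Fox--Milnor condition. Hypotheses (a) and (b) serve only to make this compression a handlebody.

The closest earlier result is the loop theorem of Casson and Gordon \cite{CG}, who used duality and planar coverings to extend the monodromy of a fibered homotopy-ribbon knot over a handlebody. We borrow their use of planarity. Here there is no disk to start from, only a sequence of 4--manifolds with second homology and with no control on their fundamental groups. The use of Cheeger--Gromov estimates to push curves deep into the derived series is due to Cochran and Teichner \cite{CT}. The implication from (v) to (i) rests on a theorem of Cochran, Friedl and Teichner \cite{CFT}, and Theorem~\ref{main} is a converse to their theorem for these patterns.

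\subsection*{A single height suffices}
The proof is effective.

\begin{cor}\label{algorithm}
There is an algorithm which, given a pattern as in Theorem~\ref{main}, decides whether its large satellites are topologically slice. It also computes an integer $h$ such that a large satellite is topologically slice if and only if it bounds a grope of height $h$.
\end{cor}

Algorithms for compressing surface homeomorphisms originate with Casson and Long \cite{CL}. The one given here instead comes from a compactness argument, and allows infinitely many compressions.

\subsection*{Constant satellite operators}
A pattern defines an operator $J\mapsto R(\eta;J)$ on topological concordance classes. For our patterns the constant operators can be identified.

\begin{cor}\label{operator}
Let $(R,\eta)$ be as in Theorem~\ref{main}. If (v) holds, then $R(\eta;J)$ is topologically slice for every $J$. If (v) fails, then there is an $n$ such that the knots $R(\eta;J)$ represent infinitely many classes modulo $n$--solvable knots.
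\end{cor}

\subsection*{Outline}
Section~\ref{sec:solutions} recalls $n$--solutions and shows that large companions push $\eta$ deep into the derived series. Compression subgroups are introduced in Section~\ref{sec:compress}. Section~\ref{sec:kernels} contains the two duality lemmas that connect these notions. Theorem~\ref{main} is proved in Section~\ref{sec:proof} by way of Theorems~\ref{loop} and~\ref{disk}. Corollaries~\ref{algorithm} and~\ref{operator} are proved in Sections~\ref{sec:algorithm} and~\ref{sec:operator}.

\subsection*{Conventions}
Manifolds are oriented and topological, and embeddings are locally flat. Gropes and Whitney towers are the symmetric ones of \cite{COT}, and a disk counts as either one with any height. A polynomial is a \emph{norm} if it equals $u(t)u(t^{-1})$ up to a unit of $\Q[t^{\pm1}]$.

\section{Solutions and signatures}\label{sec:solutions}

\subsection{Solutions}
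An \emph{$n$--solution} for a knot $K$ is a compact connected spin 4--manifold $W$ with boundary $M_K$, satisfying the conditions of \cite{COT}. With $\pi=\pi_1W$, we use the following two of them:
\begin{itemize}
\item The map $H_1(M_K)\to H_1(W)\cong\Z$ is an isomorphism.
\item There are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(n)}])$ which project to a basis of $H_2(W)$, and whose equivariant intersections satisfy $\lambda(\ell_i,\ell_j)=0$ and $\lambda(\ell_i,d_j)=\delta_{ij}$.
\end{itemize}
Knots that have an $n$--solution are \emph{$n$--solvable}. They form a subgroup of the concordance group.

The \emph{rational derived series} is defined by $\pi^{(0)}_\Q=\pi$ and
\[
\pi^{(k+1)}_\Q=\ker\bigl(\pi^{(k)}_\Q\to H_1(\pi^{(k)}_\Q;\Q)\bigr).
\]
Put $\Gamma_k=\pi/\pi^{(k)}_\Q$. This group is poly-(torsion-free abelian), its $k$th derived subgroup is trivial, and $\Gamma_1=\Z$. The ring $\Q\Gamma_k$ is an Ore domain \cite[Proposition 2.5]{COT}, whose skew field of fractions we denote by $\cK_k$.

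\begin{prop}[{\cite[Propositions 2.11, 4.3 and Theorem 4.2]{COT}}]\label{cot}
Let $W$ be an $n$--solution for $K$, and let $1\leq k\leq n$.
\begin{enumerate}
\item If $Y$ is a finite connected complex with $b_1(Y)=1$ and $\pi_1Y\to\Gamma_k$ is non-trivial, then $H_1(Y;\cK_k)=0$.
\item $\dim_{\cK_k}H_2(W;\cK_k)\leq b_2(W)$.
\item The von Neumann $\rho$--invariant of $M_K$ associated to $\pi_1M_K\to\Gamma_k$ is zero.
\end{enumerate}
\end{prop}

\subsection{Large companions}
Let $R'$ be any knot, and let $\eta$ be an unlink whose components have linking number zero with $R'$. Put $K=R'(\eta;J)$. Collapsing the exterior of each $J_i$ to a solid torus gives a map $f\colon M_K\to M_{R'}$. It is onto on fundamental groups, with kernel normally generated by the commutator subgroups of the groups of the $J_i$. We use two standard facts.

First, for any homomorphism $\psi$ from $\pi_1M_{R'}$ to a torsion-free group,
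\begin{equation}\label{additive}
\rho(M_K,\psi f_*)=\rho(M_{R'},\psi)+\sum_{\psi(\eta_i)\neq1}\rho_0(J_i).
\end{equation}
See \cite[Proposition 3.2]{COT2} and \cite[Lemma 2.3]{CHL}.

Second, Cha's explicit form \cite{Ch} of the Cheeger--Gromov estimate gives, for every $\psi$,
\begin{equation}\label{bound}
|\rho(M_{R'},\psi)|\leq10^8c(R').
\end{equation}

\begin{lem}\label{deep}
Suppose that $J$ is large for $R'$ and that $W$ is an $n$--solution for $K$. For $1\leq k\leq n$, the map $\pi_1M_K\to\Gamma_k$ factors as $\psi_kf_*$, where $\psi_k\colon\pi_1M_{R'}\to\Gamma_k$ kills every $\eta_i$.
\end{lem}

\begin{proof}
This is clear for $k=1$. Suppose that it holds for some $k<n$. The group of $J_i$ is normally generated by its meridian, which $f$ takes to $\eta_i$. So this group maps into $\pi^{(k)}_\Q$, and has abelian image in $\Gamma_{k+1}$. This gives the factorization $\psi_{k+1}$.

By Proposition~\ref{cot}(3), the left side of \eqref{additive} vanishes for $\psi=\psi_{k+1}$. Each term of the sum on the right exceeds the bound \eqref{bound}. The sum is therefore empty.
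\end{proof}

\section{Compression subgroups}\label{sec:compress}

Fix a fibered pattern $(R,\eta)$. Let $X$ be the exterior of $R$, and let $\Sigma\subset X$ be a fiber, which has one boundary component. Put $G=\pi_1X$ and $S=\pi_1\Sigma=[G,G]$. After choosing basings, the $\eta_i$ are elements of $S$.

Conjugation by a meridian induces a symplectic automorphism $t$ of $H=H_1(\Sigma;\Q)$. With this action $H$ is the rational Alexander module, and the characteristic polynomial of $t$ is $\Delta_R$.

\subsection{Admissible compressions}

\begin{defi}
A \emph{compression subgroup} is a subgroup $N\subset S$ which is normal in $G$, and which is the normal closure in $S$ of a finite system $\mathbf c$ of disjoint simple closed curves on $\Sigma$.
\end{defi}

The curves $\mathbf c$ span an isotropic subspace $U\subset H$. This is the span of the image of $N$, so it is $t$--invariant. Let $\Sigma_{\mathbf c}$ be the result of surgery on $\Sigma$ along $\mathbf c$, and let $\Sigma_1,\dots,\Sigma_s$ be its closed components of positive genus. Then
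\[
H_1(\Sigma_{\mathbf c};\Q)=U^\perp/U,\qquad
S/N\cong\pi_1\Sigma_1*\dots*\pi_1\Sigma_s*(\text{a free group}).
\]

Each $\pi_1\Sigma_j$ is freely indecomposable and not cyclic. By the Kurosh subgroup theorem, conjugation by a meridian permutes the conjugacy classes of these factors. Hence $t$ permutes the mutually orthogonal symplectic subspaces $H_1(\Sigma_j;\Q)$ of $U^\perp/U$. For an orbit $O$ of this permutation, let $H_O$ be the sum of the subspaces in $O$.

\begin{defi}
The compression subgroup $N$ is \emph{admissible} if the characteristic polynomial of $t$ on each $H_O$ is a norm.
\end{defi}

For example, the curve that divides the fiber of the square knot into the fibers of two trefoils generates a compression subgroup. It is not admissible, because $t^2-t+1$ is not a norm.

\begin{lem}\label{handlebody}
Suppose that $(R,\eta)$ satisfies (a) or (b) of Theorem~\ref{main}. If an admissible compression subgroup $N$ contains all the $\eta_i$, then (v) holds.
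\end{lem}

\begin{proof}
We first show that $\dim U=g$. Under (a) this is immediate, since $U$ is isotropic and contains the submodule generated by the $\eta_i$.

Assume (b). If $U\neq0$, then $\Delta_R$ is the product of the characteristic polynomials on $U$, on $H/U^\perp$ and on $U^\perp/U$. The first two have positive degree, so the third is constant. Thus $U=U^\perp$.

Suppose instead that $U=0$, so that all curves of $\mathbf c$ separate. Some $\eta_i$ is non-trivial in $\pi_1M_R$, so one of these curves is neither null-homotopic nor parallel to $\partial\Sigma$. Hence $\Sigma_{\mathbf c}$ has $q\geq2$ components of positive genus, and at least one of them is closed. Let $O$ be its orbit. The polynomial of $H_O$ is a non-constant norm, so it has at least two irreducible factors and must be all of $\Delta_R$. Then $H=H_O$ is a sum of $q$ subspaces that are permuted cyclically by $t$. This makes $\Delta_R$ a polynomial in $t^q$, contrary to (b).

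So $\dim U=g$, and $g$ of the curves form a cut system on the closed fiber $\widehat\Sigma$. They determine a handlebody $Q$. The remaining curves miss the cut system, so they bound disks in $Q$ too. Thus the image of $N$ in $\pi_1\widehat\Sigma$ is the kernel of $\pi_1\widehat\Sigma\to\pi_1Q$. The closed monodromy preserves this kernel, so it extends over $Q$ by Dehn's lemma. The $\eta_i$ lie in $N$ and therefore die in the mapping torus.
\end{proof}

\subsection{Planar coverings}\label{planar}
For each pair $\alpha,\beta\in S$, fix representing loops that are transverse and begin at two points of a small disk containing the basepoint. Each intersection point $p$ has a sign $\epsilon_p$. It also determines an element $g_p\in S$, by following $\alpha$ to $p$ and returning along $\beta$.

If $N$ is a normal subgroup of $S$ containing $\alpha$ and $\beta$, then their based lifts to the covering defined by $N$ are closed. The intersection number of these lifts is
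\[
I_N(\alpha,\beta)=\sum_{g_p\in N}\epsilon_p .
\]
This number depends only on which of the finitely many $g_p$ lie in $N$.

Maskit's planarity theorem \cite{M} concerns an orientable surface with finitely generated fundamental group. It states that if a regular covering of the surface is planar, then its defining subgroup is normally generated by powers of finitely many disjoint simple loops.

\begin{lem}\label{maskit}
Let $N\subset S$ be normal in $G$, with $S/N$ torsion-free. If $I_N(\alpha,\beta)=0$ for all $\alpha,\beta\in N$, then $N$ is a compression subgroup.
\end{lem}

\begin{proof}
The covering of $\Sigma$ defined by $N$ has zero intersection form, so it is planar. Apply Maskit's theorem to its interior. Since $S/N$ is torsion-free, the simple loops themselves lie in $N$.
\end{proof}

\section{Kernels on the fiber}\label{sec:kernels}

For Corollary~\ref{operator} it is useful to allow a connected summand. Let $K'$ be any knot, let $J$ be large for $R'=R\#K'$, and let $W$ be an $n$--solution for
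\[
R'(\eta;J)=R(\eta;J)\#K'.
\]
We regard $X$ as a submanifold of $M_{R'}$. Its preimage $X_J\subset\partial W$ under the collapse map $f$ is the exterior of $R(\eta;J)$.

Restrict the maps $\psi_k$ of Lemma~\ref{deep} to $G$, and put
\[
N_k=\ker(\psi_k\colon G\to\Gamma_k),\qquad 1\leq k\leq n.
\]
Then $S=N_1\supset N_2\supset\dots\supset N_n$. Each $N_k$ is normal in $G$ and contains the $\eta_i$, and each $S/N_k$ is torsion-free.

\subsection{Planarity with a shift of one level}

\begin{lem}\label{isotropy}
If $1\leq k<n$ and $\alpha,\beta\in N_{k+1}$, then $I_{N_k}(\alpha,\beta)=0$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_k$, and use tildes for $\Gamma$--coverings, which may be disconnected. For chains $x$ and $y$ of complementary dimension, put
\[
\langle x,y\rangle=\sum_{\gamma\in\Gamma}(x\cdot\gamma y)\,\gamma .
\]
This pairing is left $\Q\Gamma$--linear in $x$.

Place $\alpha$ and $\beta$ in two different fibers of $X$ transverse to $\eta$, away from thin tubes around $\eta$. They are then also disjoint curves in $X_J$. Let $\tilde\alpha$ and $\tilde\beta$ be their based lifts.

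\emph{Step 1. The equivariant linking number lies in $\Q\Gamma$.} This is the usual isotropy argument for higher-order Blanchfield forms \cite{COT,CHL}.

Both curves lie in $\pi^{(k+1)}_\Q$, so $\tilde\alpha$ and $\tilde\beta$ bound rational 2--chains $A$ and $B$ in $\widetilde W$. The intersection matrix of the classes $\ell_i,d_i$ has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, which is invertible over $\Q\Gamma$. Adding a combination of these classes to $B$, we may therefore assume that
\[
\langle\ell_i,B\rangle=\langle d_i,B\rangle=0\quad\text{for all }i.
\]
The classes $\ell_i,d_i$ are independent, so they span $H_2(W;\cK_k)$ by Proposition~\ref{cot}(2). As $\Q\Gamma$ is a domain, it follows that $\langle z,B\rangle=0$ for every 2--cycle $z$ in $\widetilde W$.

By Proposition~\ref{cot}(1), there are a non-zero $a\in\Q\Gamma$ and a 2--chain $E$ in $\widetilde X_J$ with $\partial E=a\tilde\alpha$. Taking $z=aA-E$ gives
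\begin{equation}\label{integral}
\langle E,\tilde\beta\rangle=al,\qquad\text{where }l=\pm\langle A,B\rangle\in\Q\Gamma .
\end{equation}
The collapse map is a homeomorphism over neighborhoods of $\alpha$ and $\beta$. So we may push $E$ forward to $\widetilde X$ without changing its boundary or \eqref{integral}.

\emph{Step 2. Computing the linking number in two directions.} Lifting a flow transverse to the fibers identifies $\widetilde X$ with $\widetilde\Sigma\times\R$. Here $\widetilde\Sigma$ is a union of copies of the covering defined by $N_k$. An element of $\Gamma$ shifts the $\R$--coordinate by its image in $\Gamma_1=\Z$, which we call its \emph{degree}. We may take $\tilde\alpha$ at level $0$ and $\tilde\beta$ at level $1/2$.

Consider the half-infinite cylinders
\[
C_+=\tilde\alpha\times[0,\infty),\qquad C_-=\tilde\alpha\times(-\infty,0],
\]
each oriented so that its boundary is $\tilde\alpha$. The formal sum $\langle C_+,\tilde\beta\rangle$ has finitely many terms in each degree, and its degrees are bounded below.

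The locally finite cycle $aC_+-E$ has zero intersection with every compact 1--cycle $y$ in the interior of $\widetilde X$. To see this, truncate it at a level above $y$, $E$ and $a\tilde\alpha$. Then slide $y$ downward until it lies below the resulting compact chain. During this motion $y$ never meets the boundary of that chain.

Together with \eqref{integral}, this gives
\[
a\bigl(\langle C_+,\tilde\beta\rangle-l\bigr)=0 .
\]
If the second factor were non-zero, the lowest-degree parts of the two factors would be zero divisors in $\Q\Gamma$. So $\langle C_+,\tilde\beta\rangle=l$. Reversing the direction of $\R$ shows that $\langle C_-,\tilde\beta\rangle=l$ as well.

Hence the full cylinder $C_+-C_-$ pairs trivially with $\tilde\beta$. The coefficient of $1\in\Gamma$ in this pairing is $\pm I_{N_k}(\alpha,\beta)$.
\end{proof}

\subsection{Closed components}

\begin{lem}\label{admissible}
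If $n\geq3$, then every compression subgroup $N\subset N_3$ is admissible.
\end{lem}

\begin{proof}
Let $W_\infty$ be the infinite cyclic covering of $W$, with fundamental group $\pi'=[\pi,\pi]$. Put $V=H_1(W_\infty;\Q)$. This space has finite dimension because $H_1(W)=\Z$.

The map $W_\infty\to K(\pi'/\pi'',1)$ induces a $t$--equivariant homomorphism
\[
\delta\colon H_2(W_\infty;\Q)\to\Lambda^2V .
\]
Call its image $D$. By Hopf's theorem and the five-term exact sequence, $D$ is the kernel of the commutator map
\[
\Lambda^2V\to(\gamma_2\pi'/\gamma_3\pi')\otimes\Q,
\]
where $\gamma_i$ denotes the lower central series.

We claim that $D$ has no non-zero $t$--invariant element. The sequence
\[
H_2(W_\infty;\Q)\xrightarrow{\,t-1\,}H_2(W_\infty;\Q)\longrightarrow H_2(W;\Q)
\]
is exact. So $H_2(W_\infty;\Q)$ is spanned by the image of $t-1$ together with the classes $\ell_i,d_i$. These classes come from the covering defined by $\pi''$, so $\delta$ kills them. Thus $D=(t-1)D$. Since $D$ has finite dimension, $t-1$ is injective on it, which proves the claim.

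The map $\psi_2$ induces an equivariant map $\iota\colon H\to V$, which kills $U$. For a closed component $\Sigma_j$, choose elements $a_\nu,b_\nu\in S$ mapping to standard generators of its factor in $S/N$. Put
\[
\omega_j=\sum_\nu a_\nu\wedge b_\nu\in\Lambda^2H_1(\Sigma_j;\Q).
\]
The product $\prod_\nu[a_\nu,b_\nu]$ lies in $N$, so it dies in $\Gamma_3$. The largest torsion-free quotient of $\pi'/\gamma_3\pi'$ is a quotient of $\pi'/\pi^{(3)}_\Q$, because the image of $\pi^{(2)}_\Q$ in it is torsion-free abelian. Therefore $\iota(\omega_j)\in D$.

For an orbit $O$, the sum $\omega_O=\sum_{j\in O}\omega_j$ is the bivector dual to the symplectic form on $H_O$, so it is $t$--invariant. By the claim, $\iota(\omega_O)=0$. This says that the image of $V^*\to H_O^*$ is isotropic. Its annihilator $P=\ker(\iota|H_O)$ therefore has at least half the dimension of $H_O$.

On the other hand, $\ker\iota$ is spanned by the image of $N_2$. It is isotropic by Lemma~\ref{isotropy} with $k=1$. So $P$ is a $t$--invariant Lagrangian in $H_O$. Since $H_O/P$ is dual to $P$, the characteristic polynomial of $t$ on $H_O$ is a norm.
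\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The two substantial implications in Theorem~\ref{main} follow from Theorems~\ref{loop} and~\ref{disk}. Neither of these needs hypothesis (a) or (b).

\subsection{From solutions to compressions}\label{conditions}
Consider the following conditions on a subset $N\subset S$:
\begin{itemize}
\item[(C1)] $N$ is a subgroup which is normal in $G$, contains the $\eta_i$, and has torsion-free quotient $S/N$.
\item[(C2)] If $\alpha,\beta\in N$, then $\sum_{g_p\in N}\epsilon_p=0$, in the notation of \ref{planar}.
\item[(C3)] If a curve system $\mathbf c$ generates a non-admissible compression subgroup, then $N$ does not contain all the curves of $\mathbf c$, taken with fixed basings.
\end{itemize}
Each condition is a countable conjunction of \emph{clauses}, where a clause involves the membership in $N$ of only finitely many elements of $S$. For instance, (C1) includes the clause ``$x^q\in N$ implies $x\in N$'' for each $x\in S$ and $q\geq1$.

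A finite set $F\subset S$ is an \emph{obstruction set} if some finite collection of clauses, involving only elements of $F$, cannot be satisfied. This notion depends only on the pattern.

\begin{thm}\label{loop}
Let $(R,\eta)$ be any fibered pattern.
\begin{enumerate}
\item If there is no obstruction set, then the $\eta_i$ all lie in an admissible compression subgroup.
\item If $F$ is an obstruction set, $K'$ is any knot, and $J$ is large for $R\#K'$, then $R(\eta;J)\#K'$ is not $(|F|+4)$--solvable.
\end{enumerate}
\end{thm}

\begin{proof}
Each clause defines a closed subset of the compact space $\{0,1\}^S$. If there is no obstruction set, then some $N$ satisfies all the clauses. By (C1), (C2) and Lemma~\ref{maskit}, this $N$ is a compression subgroup. By (C3) it is admissible. This proves (1).

For (2), put $n=|F|+4$ and suppose that an $n$--solution exists. Form the subgroups $N_k$ of Section~\ref{sec:kernels}. The chain
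\[
N_3\cap F\supset N_4\cap F\supset\dots\supset N_n\cap F
\]
has $|F|+1$ inclusions, so one of them is an equality. Choose $k$ with $3\leq k<n$ and $N_k\cap F=N_{k+1}\cap F$.

The subgroup $N_k$ satisfies (C1). It satisfies (C3) by Lemma~\ref{admissible}. If $\alpha,\beta\in N_k\cap F$, then $\alpha,\beta\in N_{k+1}$, so $I_{N_k}(\alpha,\beta)=0$ by Lemma~\ref{isotropy}. Thus $N_k$ satisfies every clause that involves only elements of $F$. This contradicts the choice of $F$.
\end{proof}

\subsection{From handlebodies to slice disks}
We use the following case of \cite[Theorem 1.5]{CFT}. If the components of an unlink $\eta$ are null-homotopic in the exterior of a topological slice disk for $R$, then $R(\eta;J)$ is topologically slice for every $J$. That theorem allows infection by any string link with vanishing Milnor invariants. Here the string link is the split union of the $J_i$.

\begin{thm}\label{disk}
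If a fibered pattern $(R,\eta)$ satisfies (v), then $R(\eta;J)$ is topologically slice for every $J$.
\end{thm}

\begin{proof}
We use the construction of \cite{CG}. Let $Z$ be the mapping torus in (v), so that $\partial Z=M_R$. Attach a 2--handle to $Z$ along a meridian of $R$, with the framing that undoes the 0--surgery. The result $Z'$ has boundary $S^3$ and Euler characteristic $1$.

The map $\pi_1M_R\to\pi_1Z$ is onto, and the meridian normally generates $\pi_1M_R$. So $Z'$ is simply connected, and hence contractible. By Freedman's theorem \cite{F}, it is homeomorphic to $B^4$.

The cocore of the 2--handle is a slice disk for $R$ with exterior $Z$, in which the $\eta_i$ are null-homotopic. The result of \cite{CFT} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) is immediate. The implication (ii)$\Rightarrow$(iii) is \cite[Corollary 2]{S}, and (iii)$\Rightarrow$(iv) is \cite[Theorem 8.12]{COT}.

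Assume (iv). By Theorem~\ref{loop}(2) with $K'$ the unknot, there is no obstruction set. Theorem~\ref{loop}(1) and Lemma~\ref{handlebody} then give (v).

Finally, (v)$\Rightarrow$(i) is Theorem~\ref{disk}.
\end{proof}

\begin{remn}
Without (a) or (b), the compression given by Theorem~\ref{loop} may leave closed surfaces whose polynomials are norms. The argument gives no way to compress these further, since they need not carry any curve along which a large companion is tied.
\end{remn}

\section{Proof of Corollary~\ref{algorithm}}\label{sec:algorithm}

Since $R$ is fibered, a search through subdivisions of its exterior finds a fibration. From it we read off the monodromy action on $S$ and words for the $\eta_i$.

For any curve system $\mathbf c$, the quotient of $S$ by the normal closure of $\mathbf c$ is an explicit free product of surface groups and a free group. It therefore has solvable word problem. So we can decide whether this normal closure is invariant under the monodromy, and whether it contains the $\eta_i$. Admissibility is decided by factoring polynomials over $\Q$. In particular, the clauses of \ref{conditions} can be listed effectively, and any finite collection of them can be tested for satisfiability.

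Now run two searches in parallel. The first looks for an admissible compression subgroup containing the $\eta_i$. The second looks for an obstruction set. By Theorem~\ref{loop}(1), at least one search terminates.

If the first search terminates, then all the satellites are slice by Lemma~\ref{handlebody} and Theorem~\ref{disk}, and any $h$ will do.

If the second search returns $F$, then no large satellite is $(|F|+4)$--solvable, by Theorem~\ref{loop}(2). So no large satellite is slice, and none bounds a grope of height $h=|F|+6$. \qed

\section{Proof of Corollary~\ref{operator}}\label{sec:operator}

The first assertion is Theorem~\ref{disk}. Suppose that (v) fails. By Lemma~\ref{handlebody} and Theorem~\ref{loop}(1), there is an obstruction set $F$. Put $n=|F|+4$.

We choose satellites $K_1,K_2,\dots$ inductively, starting with any satellite $K_1$. Given $K_1,\dots,K_{s}$, choose $J$ that is large for each of the finitely many knots $R\#-K_j$, where $-K_j$ is the concordance inverse of $K_j$. Set $K_{s+1}=R(\eta;J)$. By Theorem~\ref{loop}(2), the knot $K_{s+1}\#-K_j$ is not $n$--solvable for any $j\leq s$. The knots $K_s$ therefore represent distinct classes modulo $n$--solvable knots. \qed

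\end{document}
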